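\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pv}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}

\title{A short proof of tightness of weight-distances\\ in random graphs with infinite-variance degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of a configuration model with power-law exponent $\tau\in(2,3)$ i.i.d.\ weights $1+X$. Baroni, van der Hofstad and Komj\'athy showed that the weight-distance between two uniform vertices is tight around $2\log\log n/|\log(\tau-2)|$ exactly when the law of $X$ satisfies an integral criterion. We give a short, self-contained proof of this result, including the lower bound on the graph-distance that the original proof quotes. Both bounds come from pairing half-edges one at a time, in two different orders. The proof uses no percolation, no branching process and no result on the core of the graph.
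\end{abstract}

\section{Introduction}

\subsection{Motivations}
First-passage percolation asks for the lightest path between two vertices of a graph whose edges carry i.i.d.\ weights. In the configuration model with power-law exponent $\tau\in(2,3)$, the graph-distance between two typical vertices is $2\log\log n/|\log(\tau-2)|$ up to a tight error \cite{HHZ}. If each edge costs $1+X$, then a shortest path chosen without looking at the weights pays a total excess that grows with $n$. Baroni, van der Hofstad and Komj\'athy \cite{BHK} discovered that a well-chosen path pays only a tight excess, as long as $X$ has enough mass near zero.

Their proof thins the graph by a degree-dependent percolation, shows that the thinned graph still has power-law degrees, and bounds distances inside it. It also relies on a branching process coupling and on the main theorem of \cite{HHZ}. In this paper we prove their result directly from the definition of the model.

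\subsection{Notation and organization}
We write $[n]=\{1,\dots,n\}$ and $x\wedge y=\min\{x,y\}$. The abbreviation w.h.p.\ means with probability tending to one as $n\to\infty$. Distances between different components are infinite, so we call a sequence $(Z_n)$ \emph{tight} if
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\Pv(|Z_n|>r)=0.
\]
For centered distances, this implies that the two vertices are connected w.h.p. It also implies that, conditionally on their being connected, the same limit holds with $\sup_n$ in place of $\limsup_n$.

The model and the results are stated in Sections \ref{sec-model} and \ref{sec-res}. Section \ref{sec-overview} outlines the argument, and Section \ref{sec-disc} compares it with earlier ones.

\subsection{The model}\label{sec-model}
Let $D_1,\dots,D_n$ be i.i.d.\ copies of an integer-valued random variable $D\ge2$. Fix $\tau\in(2,3)$ and put $\alpha:=\tau-2\in(0,1)$. As in \cite{BHK}, we assume that for some $\gamma\in(0,1)$ and $C>0$,
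\begin{equation}\label{tail}
x^{-1-\alpha}\e^{-C(\log x)^\gamma}\le\Pv(D>x)\le x^{-1-\alpha}\e^{C(\log x)^\gamma},\qquad x\ge1.
\end{equation}
(If this is known only for large $x$, enlarge $C$.) In particular $\mu:=\E[D]<\infty$.

Vertex $w\in[n]$ receives $d_w=D_w$ half-edges, except that vertex $n$ receives one more if the total would be odd. Thus $D_w\le d_w\le2D_w$, and the total degree $\CL_n=\sum_w d_w$ is at least $2n$. The configuration model is the multigraph given by a uniform perfect matching of the half-edges.

The edges have i.i.d.\ weights distributed as $1+X$, where the \emph{excess weight} $X\ge0$ has distribution function $F_X$ and generalised inverse $F_X^{(-1)}(y)=\inf\{t\colon F_X(t)\ge y\}$. We do not need $F_X$ to be continuous. Weights $a+X$ with $a>0$ reduce to this case by scaling.

\begin{definition}[Distances]
The \emph{graph-distance} $\CD_n(u,v)$ and the \emph{weight-distance} $W_n(u,v)$ are the least number of edges and the least total weight of a path from $u$ to $v$. The \emph{hopcount} $H_n(u,v)$ is the number of edges of a path of least weight, with ties broken arbitrarily.
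\end{definition}

From now on, $u$ and $v$ are uniform in $[n]$, independent of each other and of the weighted graph.

\subsection{Results}\label{sec-res}
The following is \cite[Theorem 1.2]{BHK}.

\begin{theorem}[Tightness of weight-distance and hopcount]\label{thm-main}
Assume \eqref{tail}, and suppose that for some $\varepsilon,C'>0$,
\begin{equation}\label{crit}
\int_{1/\varepsilon}^\infty F_X^{(-1)}\big(\e^{-C's}\big)\frac{\dd s}{s}<\infty.
\end{equation}
Then the sequences
\[
W_n(u,v)-\frac{2\log\log n}{|\log(\tau-2)|}\qquad\text{and}\qquad H_n(u,v)-\frac{2\log\log n}{|\log(\tau-2)|}
\]
are tight.
\end{theorem}

A few more lines give the converse, which is \cite[Proposition 1.4]{BHK}.

\begin{proposition}[Necessity of the criterion]\label{prop-conv}
Assume \eqref{tail}. If \eqref{crit} fails, then
\[
W_n(u,v)-\frac{2\log\log n}{|\log(\tau-2)|}\longrightarrow\infty\quad\text{in probability.}
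\]
\end{proposition}

Condition \eqref{crit} also characterises explosion of the associated age-dependent branching process \cite{ADGO,Kom}. We make no use of this fact.

\subsection{Overview of the proof}\label{sec-overview}
We reveal the edges one at a time. Whichever half-edge we choose to pair, its partner is a uniform free half-edge and the new weight is independent of the past. Among $t$ pairings, the largest degree found and the total degree found are therefore both roughly $t^{1/\alpha}$. We bracket the iterates of $t\mapsto t^{1/\alpha}$ by two explicit sequences $z_i\le y_i$, which end just below and just above $\sqrt n$ after $m=\lfloor\log\log n/|\log\alpha|\rfloor$ iterations.

\subsubsection{The lower bound: pair in breadth-first order}
By a first moment bound, the first $z_i$ pairings find total degree at most $z_{i+1}$. So the balls around $u$ and $v$ contain only $o(\sqrt n)$ half-edges up to radius $m-O(1)$, which is too few for them to meet.

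\subsubsection{The upper bound: pair from the latest large vertex}
By step $y_i/4$, every vertex of degree above $y_i$ still has half of its half-edges free. Hence one such vertex can supply all the pairings until then, and these include a light edge to a vertex of degree above $y_{i+1}$. Repeating this leads from $u$ to the vertex of maximal degree. The triangle inequality then bounds $W_n(u,v)$.

\subsection{Discussion and related problems}\label{sec-disc}
The results are those of \cite{BHK}, and several ideas in the proof are also known. Layers of doubly exponentially growing degree, topped by the largest vertex, go back to Reittu and Norros \cite{RN}. Climbing them along ever lighter edges is the strategy of \cite{BHK}, and has a precursor on trees in the work of Amini, Devroye, Griffiths and Olver \cite{ADGO}. Doubly exponential thresholds appear in the path-counting lower bound of Dereich, M\"onch and M\"orters \cite{DMM}. The proof of Proposition \ref{prop-conv} bounds the weight of a path by the lightest edge of each generation, as in \cite{ADGO,AK}.

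Adriaans and Komj\'athy \cite{AK} found the leading order of the weight-distance for all non-explosive weights, again using degree-dependent percolation and branching processes. The method closest to ours is that of Jorritsma and Komj\'athy \cite{JK}, who replace percolation by sprinkling and a greedy path. They prove tightness in preferential attachment models for a larger class of weights, and point out that their technique adapts to the configuration model. Their proofs use recursively defined layers, an inner core and the local weak limit. We do not treat their larger class of weights.

The simplification here has two sources.
\begin{itemize}
\item \emph{A fixed schedule of pairings.} It makes the dependence between the steps of the path harmless, so that neither percolation nor sprinkling is needed. A single estimate covers the start at $u$, the climb through the layers and the last edge. In \cite{BHK} these are three separate arguments, based on a branching process coupling, on percolation and on a clique of large vertices.
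\item \emph{Closed-form scales anchored at $\sqrt n$.} There is no recursion to analyse, and changing one sign turns the scale for the upper bound into the scale for the lower bound. The latter then follows from Markov's inequality and a birthday estimate, in place of \cite{HHZ}.
\end{itemize}
Our argument gives tightness only. It does not identify the limit laws, which \cite{HHZ} does for the graph-distance.

\paragraph{Organization of this paper.} Section \ref{sec-scales} sets up the scales and the exploration. Section \ref{sec-lower} contains the lower bound and the proof of Proposition \ref{prop-conv}. Section \ref{sec-upper} contains the upper bound and the proof of Theorem \ref{thm-main}. No result from the literature is used.

\section{Scales and exploration}\label{sec-scales}
In this section we collect the tools shared by the two bounds. Throughout, $n$ is large.

\subsection{The scales}
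Fix $b\in(\alpha^{-\gamma},\alpha^{-1})$, and let $c:=(1-\alpha b)/3\in(0,1)$ and $p_i:=\e^{-cb^i}$. Note that $\sum_i p_i<\infty$. With $m:=\lfloor\log\log n/|\log\alpha|\rfloor$, define for $0\le i\le m$
\begin{equation}\label{scales}
a_i:=\tfrac12\alpha^{m-i}\log n,\qquad y_i:=\e^{a_i+b^i},\qquad z_i:=\e^{a_i-b^i}.
\end{equation}
Then $z_i\le\sqrt n$ for all $i$, while $z_m=\sqrt n\,\e^{-b^m}$ and $y_m=\sqrt n\,\e^{b^m}=n^{1/2+o(1)}$.

\begin{lemma}[Growth of the scales]\label{lem-scales}
There is $k_0\ge1$, not depending on $n$, such that
\begin{equation}\label{size}
z_i\ge1\quad\text{and}\quad 25y_{i-1}\le y_i\le\exp(\alpha^{-i-1})\qquad\text{for }k_0\le i\le m,
\end{equation}
and, for $k_0\le i<m$,
\begin{align}
y_i\,y_{i+1}\Pv(D>y_{i+1})&\ge p_i^{-2},\label{up}\\
z_i\,\E\big[D\,(1\wedge D/z_{i+1})\big]&\le p_i.\label{down}
\end{align}
\end{lemma}

\begin{proof}
The definition of $m$ gives $\frac12\alpha^{-i}\le a_i\le\frac12\alpha^{-i-1}$. Since $b^i=o(\alpha^{-i})$ and $y_i/y_{i-1}\ge\e^{(1-\alpha)a_i}$, this yields \eqref{size}.

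The upper bound in \eqref{tail}, written with $|\log x|$, holds trivially for $0<x<1$ as well. Also $|\log(zs)|^\gamma\le|\log z|^\gamma+|\log s|^\gamma$. So for $z\ge1$, substituting $x=zs$,
\[
\E\big[D\,(1\wedge D/z)\big]\le2\int_0^\infty(1\wedge x/z)\,\Pv(D>x)\dd x\le Kz^{-\alpha}\e^{C(\log z)^\gamma},
\]
where $K:=2\int_0^\infty(1\wedge s)s^{-1-\alpha}\e^{C|\log s|^\gamma}\dd s$ is finite because $0<\alpha<1$. By \eqref{tail}, also $y\,\Pv(D>y)\ge y^{-\alpha}\e^{-C(\log y)^\gamma}$ for $y\ge1$.

Apply these bounds at $z=z_{i+1}$ and $y=y_{i+1}$. Since $a_i=\alpha a_{i+1}$, the main terms are exactly
\[
y_i\,y_{i+1}^{-\alpha}=p_i^{-3}\qquad\text{and}\qquad z_i\,z_{i+1}^{-\alpha}=p_i^{3}.
\]
By \eqref{size}, the loss in either bound is a factor of at most $(1+K)\exp(C\alpha^{-\gamma(i+2)})$. As $b>\alpha^{-\gamma}$, this is less than $1/p_i$ for large $i$.
\end{proof}

\subsection{The weights}
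For $s>0$, let $f(s):=F_X^{(-1)}(\e^{-s})$. This function is finite, non-negative and non-increasing, and
\begin{equation}\label{quantile}
\Pv(X<f(s))\le\e^{-s}\le\Pv(X\le f(s)).
\end{equation}
Condition \eqref{crit} says that $f(s)/s$ is integrable at infinity. For $\rho>1$, the integral of $f(s)/s$ over $[x,\rho x]$ lies between $f(\rho x)\log\rho$ and $f(x)\log\rho$. Hence, for any $x>0$ and $\rho>1$,
\begin{equation}\label{sum}
\eqref{crit}\text{ holds}\quad\Longleftrightarrow\quad\sum_{i\ge0}f(x\rho^i)<\infty.
\end{equation}

\subsection{The exploration}
Given the degrees and $u,v$, we reveal the weighted graph in steps $t=1,2,\dots$. At step $t$ we select a free (that is, unpaired) half-edge, by any rule that depends only on the past. We then reveal its partner, the vertex $V_t$ to which the partner belongs, and the excess weight $X_t$ of the new edge.

Given the past, the unrevealed part of the matching is uniform and its weights are i.i.d. So, \emph{whatever the rule}, the partner is uniform among the other $\CL_n-2t+1$ free half-edges, and $X_t$ is an independent copy of $X$. All our estimates concern steps $t\le y_m\le n/2$, for which
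\begin{equation}\label{pool}
n\le\CL_n-2t+1\le\CL_n.
\end{equation}

\section{Lower tightness of the graph-distance}\label{sec-lower}
In this section we run the exploration in breadth-first order to prove the following bound.

\begin{proposition}[Lower bound]\label{prop-lower}
Assume \eqref{tail}. For every $k\ge k_0$,
\[
\limsup_{n\to\infty}\Pv\big(\CD_n(u,v)\le2(m-k-1)\big)\le12\sum_{i\ge k}p_i.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop-lower}}
Let $B_j$ be the set of vertices within graph-distance $j$ of $\{u,v\}$. Pair the half-edges of $B_0$ first, then the remaining ones of $B_1$, and so on, continuing arbitrarily if these run out. Let $T_0:=0$, and for $j\ge1$ let $T_j$ be the number of edges with an endpoint in $B_{j-1}$. These are the first $T_j$ edges revealed. For real $t\ge0$, put
\[
S(t):=d_u+d_v+\sum_{1\le s\le t}d_{V_s}.
\]
Since $B_j\subseteq\{u,v,V_1,\dots,V_{T_j}\}$, we have $T_{j+1}\le S(T_j)$.

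\emph{The balls grow slowly.} Let $V$ be one of $u$, $v$ or $V_t$ with $t\le\sqrt n$. By \eqref{pool}, given the degrees, $V=w$ with probability at most $d_w/n$. Hence, for $z>0$,
\[
\E[1\wedge d_V/z]\le\frac1n\sum_{w\in[n]}\E\big[d_w(1\wedge d_w/z)\big]\le4\,\E\big[D\,(1\wedge D/z)\big].
\]
The sum $S(z_i)$ has at most $z_i+2\le3z_i$ terms $d_V$. If it exceeds $z_{i+1}$, then the numbers $1\wedge d_V/z_{i+1}$ add up to at least $1$. So Markov's inequality and \eqref{down} give $\Pv(S(z_i)>z_{i+1})\le12p_i$ for $k\le i<m$. The event
\[
A:=\{S(z_i)\le z_{i+1}\text{ for all }k\le i<m\}
\]
therefore fails with probability at most $12\sum_{i\ge k}p_i$. On $A$, induction on $j$ gives
\begin{equation}\label{balls}
T_j\le z_{k+j}\qquad\text{for }0\le j\le J:=m-k-1.
\end{equation}

\emph{The balls do not meet.} Call step $t$ a \emph{collision} if $V_t\in\{u,v,V_1,\dots,V_{t-1}\}$. Given the past, this has probability at most $S(t-1)/n$. On $A$ we have $S(t-1)\le z_m$ for $t\le z_{m-1}$. So the probability that $A$ occurs and some step $t\le z_{m-1}$ is a collision is at most
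\[
z_{m-1}z_m/n\le\e^{-b^m}=o(1).
\]
Also $\Pv(u=v)=1/n$.

Suppose now that $A$ occurs, that $u\ne v$, and that there is no such collision. By \eqref{balls}, the first $T_J$ edges then form two disjoint trees, rooted at $u$ and at $v$. On a path from $u$ to $v$ of length at most $2J$, every edge would have an endpoint in $B_{J-1}$, and so would belong to these trees. This is impossible, so $\CD_n(u,v)>2J$. \qed

\subsection{Proof of Proposition \ref{prop-conv}}
We use the same exploration. By \eqref{quantile} and $a_i\le\alpha^{-i-1}$,
\[
\Pv\big(X_t<f(\alpha^{-i-1})\text{ for some }t\le z_i\big)\le z_i\exp(-\alpha^{-i-1})\le p_i.
\]
So, outside an event of probability $13\sum_{i\ge k}p_i+o(1)$, we have \eqref{balls}, we have $\CD_n(u,v)>2J$, and $X_t\ge f(\alpha^{-i-1})$ whenever $k\le i<m$ and $t\le z_i$.

In that case, any path from $u$ to $v$ contains a vertex at distance $J$ from $u$, and this vertex lies outside $B_{J-1}$. So for each $1\le j\le J$, the path has an edge from $B_{j-1}$ to $B_j\setminus B_{j-1}$. This edge is among the first $T_j\le z_{k+j}$ revealed, so its excess weight is at least $f(\alpha^{-k-j-1})$. These $J$ edges are distinct, and therefore
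\[
W_n(u,v)\ge2(m-k-1)+\sum_{i=k+2}^{m}f(\alpha^{-i}).
\]
If \eqref{crit} fails, then by \eqref{sum} the last sum tends to infinity with $n$. Letting $n\to\infty$ and then $k\to\infty$ completes the proof. \qed

\section{Tightness of the weight}\label{sec-upper}
In this section we change the rule so that the exploration finds a light path. Let $h$ be the vertex of maximal degree, taking the smallest label in case of ties.

\begin{proposition}[A light path to the largest vertex]\label{prop-upper}
Assume \eqref{tail} and \eqref{crit}. Then
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\Pv\big(W_n(u,h)>m+r\big)=0.
\]
\end{proposition}

\begin{proof}
\emph{The layers.} Let $\Gamma_i:=\{w\colon d_w>y_i\}$ for $0\le i\le m$, and let $\Gamma_{m+1}:=\{h\}$. Write $q_i:=\sum_{w\in\Gamma_i}d_w/\CL_n$ for the fraction of half-edges that belong to $\Gamma_i$.

For $i\le m$, the size $|\Gamma_i|$ is bounded below by a binomial variable with mean $n\Pv(D>y_i)\ge n\Pv(D>y_m)=n^{(1-\alpha)/2+o(1)}$. There are only $O(\log\log n)$ layers. So by Chebyshev's inequality and the law of large numbers, w.h.p.
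\begin{equation}\label{degrees}
|\Gamma_i|\ge\tfrac12n\Pv(D>y_i)\ \text{ for all }i\le m,\qquad\text{and}\qquad\CL_n\le2\mu n.
\end{equation}
Condition on degrees that satisfy \eqref{degrees}. Then $h\in\Gamma_m$, so $\Gamma_{i+1}\subseteq\Gamma_i$ for all $i\le m$. Moreover,
\begin{equation}\label{many}
y_i\,q_{i+1}\ge\frac1{4\mu p_i^{2}}\qquad\text{for }k_0\le i\le m.
\end{equation}
For $i<m$ this follows from \eqref{up}. For $i=m$ it follows from $y_md_h\ge y_m^2=n\e^{2b^m}\ge np_m^{-2}$.

\emph{The rule.} Fix $k\ge k_0$. Divide the steps into consecutive stages $i=k,\dots,m$, where stage $k$ starts with step $1$ and stage $i$ ends with step $\lfloor y_i/4\rfloor$. By \eqref{size}, stage $i$ has at least $y_i/5$ steps. Call a step $t$ of stage $i$ \emph{good} if
\[
V_t\in\Gamma_{i+1}\qquad\text{and}\qquad X_t\le f(cb^i),
\]
and let $w_{i+1}$ be the vertex $V_t$ reached by the first good step of stage $i$. The rule is as follows:
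\begin{itemize}
\item in stage $k$, select any free half-edge in the revealed component of $u$;
\item in stage $i>k$, select any free half-edge of $w_i$.
\end{itemize}
The exploration \emph{fails} if there is no half-edge to select, or if a stage ends without a good step.

\emph{Failure is unlikely.} At a step $t$ of stage $i$, only $2t-1<y_i/2$ half-edges have been paired or selected. So every vertex of $\Gamma_i$ has more than half of its half-edges still available. In particular, for $i>k$, the vertex $w_i\in\Gamma_i$ never runs out.

Since $\Gamma_{i+1}\subseteq\Gamma_i$, it also follows from \eqref{quantile} and \eqref{pool} that each step of stage $i$ is good with conditional probability at least $p_iq_{i+1}/2$. By \eqref{many}, the probability that stage $i$ ends without a good step is at most
\[
\big(1-p_iq_{i+1}/2\big)^{y_i/5}\le\exp\Big(-\frac1{40\mu p_i}\Big)\le40\mu p_i.
\]

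It remains to consider running out of half-edges in stage $k$. All degrees are at least $2$, so adding a new vertex to the component of $u$ never lowers its number of free half-edges. The component can therefore run out only if its last two free half-edges are paired with each other. By \eqref{pool}, this has probability at most $1/n$ at each step. Altogether, the exploration fails with probability at most $40\mu\sum_{i\ge k}p_i+y_k/n$.

\emph{The weight of the path.} Suppose that the exploration does not fail. Then edges revealed in stage $k$ connect $u$ to $w_{k+1}$. For $k<i\le m$, an edge of weight at most $1+f(cb^i)$ joins $w_i$ to $w_{i+1}$, and $w_{m+1}=h$. Hence
\[
W_n(u,h)\le m+\sum_{t\le y_k/4}(1+X_t)+\sum_{i\ge0}f(cb^i).
\]
The second sum is a finite constant by \eqref{sum}. By \eqref{size}, $y_k$ is bounded in $n$, so the first sum has a bounded number of i.i.d.\ terms and is tight. The limit in the proposition is therefore at most $40\mu\sum_{i\ge k}p_i$. Now let $k\to\infty$.
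\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Every edge has weight at least $1$, so
\[
\CD_n(u,v)\le H_n(u,v)\le W_n(u,v)\le W_n(u,h)+W_n(v,h).
\]
Proposition \ref{prop-lower} bounds the left-hand side from below by $2m$ minus a tight error. The two terms on the right have the same law, so Proposition \ref{prop-upper} and a union bound show that their sum is at most $2m$ plus a tight error. Finally, $2m$ differs from $2\log\log n/|\log(\tau-2)|$ by less than $2$.
\end{proof}

\begin{remark}[Deterministic degrees]
Independence of the degrees was used only to obtain \eqref{degrees}, and the lower bound in \eqref{tail} was used only for $x\le y_m$. Taking $D=d_u$, the same proofs therefore apply to deterministic degrees $d_w\ge2$. It suffices that, with constants independent of $n$, their empirical distribution satisfies the upper bound in \eqref{tail} for all $x\ge1$ and the lower bound for $1\le x\le n^\sigma$, for some $\sigma>1/2$.
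\end{remark}

\end{document}
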